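\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\br}{\operatorname{br}}

\title{\textbf{Recurrence and transience of excited random walks on trees with arbitrary cookie stacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basdevant and Singh found the recurrence criterion for a walk on a regular tree with finitely many deterministic cookies per vertex. We give a necessary and sufficient criterion for arbitrary i.i.d.\ stacks on regular and Galton--Watson trees. The stacks may be infinite, random and non-elliptic. For infinite deterministic piles of cookies, we find the sharp threshold in Volkov's conjecture, and we show that the critical walk, which is null recurrent for finite piles, can be positive recurrent. On subtrees of a regular tree, we show that an exact electrical criterion holds on one side of an explicit threshold and fails on the other.
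\end{abstract}

\section{Introduction}

The transitions of an excited random walk \cite{BW,Zerner} depend on the number of its past visits to its current position. Volkov \cite{Volkov} began the study of these walks on trees. Basdevant and Singh \cite{BS} treated the $b$-ary tree, $b\ge2$, where each vertex carries the same $M$ cookies of strengths $p_1,\dots,p_M\in[0,1)$, followed by a constant bias $q\in(0,1)$. They proved that the walk is transient exactly when $q\ge b/(b+1)$ or $\lambda>1/b$, where $\lambda$ is the spectral radius of an infinite matrix. When $q<b/(b+1)$ and $\lambda<1/b$, they obtained positive recurrence.

Later work changed the tree and kept a bounded number of cookies. Digging walks on general trees were studied in \cite{CHK}, and once-excited walks in \cite{Huynh,LN}. Mills and Nguyen \cite{MN} recently treated $M$ cookies followed by simple random walk. Criteria are also known for some particular models with infinite stacks, such as random walks in random environment \cite{LPem} and rotor walks \cite{AH,HMS,MO}.

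In this paper we remove the restrictions on the cookies. Their number may be infinite, they may be random with any dependence inside a stack, and they may favour some of the sons.

\subsection{The model}

Let $\T$ be a locally finite tree with root $o$. A vertex $x$ has height $|x|$ and sons $x1,\dots,xd(x)$, and $\T_n$ is the set of vertices of height $n$. The root is its own father. A \emph{stack} at $x$ is a sequence $\xi^x=(\xi^x_j)_{j\ge1}$ in $\{0,\dots,d(x)\}$ in which every symbol occurs infinitely often. The walk $X$ starts at $o$. On its $j$th visit to $x$, it jumps to the father if $\xi^x_j=0$ and to $xi$ if $\xi^x_j=i\ge1$.

If one vertex is visited infinitely often, so are its neighbours. Hence $X$ is either \emph{recurrent} (it visits every vertex infinitely often) or \emph{transient} ($|X_n|\to\infty$). Set $F_{x,i}(0)=0$ and, for $k\ge1$,
\[
F_{x,i}(k)=\text{number of symbols $i$ before the $k$th zero in }\xi^x .
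\]

Suppose first that the pairs $(d(x),\xi^x)$ are i.i.d., with $m=\E[d(o)]\in(1,\infty)$. Then $\T$ is a Galton--Watson tree, possibly the $b$-ary tree. Let $Z$ be the Markov chain with transition matrix $P=(p(k,j))_{k,j\ge0}$ given by
\begin{equation}\label{defP}
p(k,j)=\frac1m\,\E\big[\sharp\{1\le i\le d(o):F_{o,i}(k)=j\}\big].
\end{equation}
It starts from $k$ under $\P_k$. Define
\[
\rho=\sup_{k,n\ge1}\P_k\{Z_n\ge k\}^{1/n},\qquad
\lambda=\sup_{k\ge1}\,\limsup_{n\to\infty}p^{(n)}(k,k)^{1/n}.
\]
As in \cite{BS}, $\lambda$ is the supremum of the spectral radii of the irreducible classes other than $\{0\}$. We call the stacks \emph{forcing} if there is $k\ge1$ such that, almost surely, $F_{o,i}(k)\ge k$ for some $i$. This is a degenerate situation. It cannot occur if a stack begins with $k$ zeros with positive probability for every $k$.

\begin{theo}[\textbf{Criterion for arbitrary stacks}]\label{main}
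Either $\rho=1$ or $\rho=\lambda$. Moreover:
\begin{itemize}
\item[\textup{(a)}] If $\rho\le1/m$ and the stacks are not forcing, the walk is a.s.\ recurrent.
\item[\textup{(b)}] If $\rho>1/m$ or the stacks are forcing, the walk is a.s.\ transient on the event that $\T$ is infinite.
\end{itemize}
\end{theo}

A \emph{pile} of cookies is a sequence $(p_j)_{j\ge1}$ in $[0,1]$ with $\sum p_j=\sum(1-p_j)=\infty$. On the $b$-ary tree, it generates a stack of independent symbols: $\xi_j$ is $0$ with probability $1-p_j$, and is otherwise uniform on $\{1,\dots,b\}$. Theorem \ref{main} thus covers i.i.d.\ random piles with any law. The piles of \cite{BS} are $(p_1,\dots,p_M,q,q,\dots)$.

Now let $\T$ be a fixed infinite tree with independent stacks. We say that they have \emph{common matrix} $P$ if $F_{x,i}(k)$ has law $p(k,\cdot)$ for all $x,i,k$. The main example is the cookie walk \emph{restricted} to a subtree of the $b$-ary tree containing $o$: a jump to a missing son is cancelled, but its cookie is eaten. In other words, the missing sons are erased from the stacks. Recall that the branching number $\br(\T)$ is the supremum of the $t>0$ such that $\inf_\Pi\sum_{x\in\Pi}t^{-|x|}>0$, where $\Pi$ ranges over the sets of vertices separating $o$ from infinity.

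\begin{theo}[\textbf{General trees}]\label{general}
For independent stacks with a common matrix, the walk is a.s.\ recurrent if $\rho<1/\br(\T)$ and a.s.\ transient if $\rho>1/\br(\T)$.
\end{theo}

\begin{rem}
If cookies are instead described by weights per son, the law of $F_{x,i}(k)$ generally depends on $d(x)$, and the branching number alone does not decide recurrence \cite{Huynh}. For the same reason, the criterion sketched for Galton--Watson trees in \cite[Section 8.2]{BS} should be stated with the averaged matrix \eqref{defP}.
\end{rem}

\subsection{Special cookie environments}

Place the same deterministic pile at each vertex of the $b$-ary tree. A recurrent walk is \emph{positive recurrent} if all its return times to the root have finite mean, and \emph{null recurrent} otherwise. Let
\[
\delta_n=\sum_{j\le n}\Big(p_j-\frac b{b+1}\Big).
\]
We call the pile \emph{regular} if $c=\lim(-\delta_n/\sqrt n)$ exists in $[-\infty,\infty]$ and if, when $c$ is finite, $v=\lim\frac1n\sum_{j\le n}p_j(1-p_j)$ exists too. We then set
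\[
\bar v=v+\frac{b(b-1)}{(b+1)^3},\qquad \mu=\frac c{\sqrt{\bar v}},\qquad
\rho_\infty=\exp\big(-\tfrac12\max(\mu,0)^2\big),
\]
with $\mu=c$ when $c$ is infinite. Eventually periodic piles are regular. A variance such as $v$ also enters the criterion for periodic cookies on $\mathbb Z$ \cite{KOS}.

\begin{theo}[\textbf{Positive and null recurrence}]\label{times}\mbox{}
\begin{itemize}
\item[\textup{(a)}] For any deterministic pile with $\rho<1/b$, the walk is positive recurrent.
\item[\textup{(b)}] For a regular pile, $\rho\ge\rho_\infty$. One can bring $\rho$ arbitrarily close to $\rho_\infty$ by multiplying finitely many strengths by a small positive number.
\item[\textup{(c)}] For a regular pile with $\rho>\rho_\infty$, we have $\rho=\lambda$. If in addition $\rho=1/b$ and the stacks are not forcing, the walk is null recurrent.
\item[\textup{(d)}] There is a regular pile with $\rho=\rho_\infty=1/b$ whose walk is positive recurrent.
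\end{itemize}
\end{theo}

The piles of \cite{BS} have $\rho_\infty=1$ if $q\ge b/(b+1)$, and $\rho_\infty=0$ otherwise. So we recover the criterion of \cite{BS}, and we find that the critical walk there is null recurrent.

Volkov conjectured, and \cite{BS} proved, that finitely many cookies cannot make simple random walk recurrent. The sharp form of this statement is at scale $1/\sqrt j$.

\begin{cor}[\textbf{Sharp threshold in Volkov's conjecture}]\label{volkov}
Let $a_b=b\,(b+1)^{-3/2}\sqrt{\log b}$. If $a<a_b$ and $p_j\ge\frac b{b+1}-\frac a{\sqrt j}$ for all large $j$, the walk is transient. If $a>a_b$ and $p_j\le\frac b{b+1}-\frac a{\sqrt j}$ for all large $j$, changing finitely many cookies makes the walk positive recurrent.
\end{cor}

We next consider the critical case of Theorem \ref{general}. The \emph{$\rho$-biased walk} on $\T$ is the reversible Markov chain with conductance $\rho^{|x|}$ between $x$ and its father. It is natural to expect that it has the same type as the cookie walk on every tree. This holds when $\rho>\rho_\infty^{8/9}$, and it fails when $1/b<\rho<\rho_\infty^{8/9}$.

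\begin{theo}[\textbf{Critical trees}]\label{crit}
Consider a regular pile with $0<p_j<1$ for all $j$ and $\rho_\infty<1$. Then $0<\rho<1$. Set $w=(1-\log\rho/\log\rho_\infty)^{1/2}$, with $w=1$ if $\rho_\infty=0$. Let $X$ be the cookie walk restricted to an infinite subtree $\T$ of the $b$-ary tree.
\begin{itemize}
\item[\textup{(a)}] If $w>1/3$, then $X$ is transient if and only if the $\rho$-biased walk on $\T$ is transient.
\item[\textup{(b)}] Let $w\le1/3$, and let $\T$ be spherically symmetric with $\sharp\T_n\asymp n^\beta\rho^{-n}$, $\beta>0$. Then $X$ is recurrent if $\beta<\frac{1-w}{2w}$ and transient if $\beta>\frac{1-w}{2w}$.
\end{itemize}
\end{theo}

The trees in (b) exist whenever $\rho>1/b$, and the $\rho$-biased walk on them is transient exactly for $\beta>1$. By Theorem \ref{times}(b), there are piles with $\rho>1/b$ and $w$ arbitrarily small. A related failure of the electrical criterion for random environments was found by Pemantle \cite{Pem}. The transition at $w=1/3$ is analogous to the one between pushed and semipushed fronts \cite{Tour}. We do not treat equality in (b), nor the regime $\rho=\br(\T)=1$ studied in \cite{MN}.

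Our last result computes $\rho$ for a family of random piles. It contains the criterion of \cite{LPem} for this environment ($M=0$) and the formula of \cite{BS} for the digging walk ($q$ deterministic).

\begin{prop}[\textbf{Digging walk in a random environment}]\label{dig}
Consider i.i.d.\ piles made of $M$ zeros followed by $q,q,\dots$, where $q$ is random with values in a compact subset of $(0,1)$. With $\kappa=\frac q{b(1-q)}$, we have
$\rho=\min_{0\le t\le M+1}\E[\kappa^t]$.
\end{prop}

Section 2 introduces the branching Markov chain of local times and proves a $0$--$1$ law. Section 3 compares $\rho$ and $\lambda$. Theorems \ref{main} and \ref{general} are proved in Section 4, Theorem \ref{times} and its corollary in Section 5, and Theorem \ref{crit} in Section 6. Section 7 proves Proposition \ref{dig}. The letter $C$ denotes a finite constant that may change from line to line.

\section{The branching Markov chain $L$}

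\subsection{Construction of $L$}

We use a pathwise version of the process of \cite{BS}. For $k\ge1$, define $L=(\ell_k(x))_{x\in\T}$ by
\[
\ell_k(o)=k,\qquad \ell_k(xi)=F_{x,i}(\ell_k(x)).
\]
The same recursion can be started at any vertex $x$ with any value $k$. A \emph{$k$-ray from $x$} is an infinite line of descent from $x$ along which this process stays at least $k$. Each $F_{x,i}$ is finite and non-decreasing, and tends to infinity.

\begin{lem}\label{ray}
Let $\sigma_k\le\infty$ be the time of the $k$th jump from $o$ to itself. Then
\begin{equation}\label{sigma}
\sigma_k=k+2\sum_{x\ne o}\ell_k(x).
\end{equation}
The walk is transient if and only if there is a $k$-ray from $x$ for some $x\in\T$ and $k\ge1$.
\end{lem}

\begin{proof}
If the walk enters $x$ from its father at most $l$ times, it does not read $\xi^x$ beyond the $l$th zero. By induction on $|x|$, it therefore enters $x\neq o$ from its father at most $\ell_k(x)$ times before $\sigma_k$. This gives $\le$ in \eqref{sigma}. If $\sigma_k<\infty$, each edge has been crossed equally often in both directions at that time, and the last symbol read at each visited vertex is a zero. The same induction then gives equality.

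So the walk is transient if and only if some $\ell_k$ has infinite support. In that case $\ell_k$ is positive along an infinite line of descent, by K\"onig's lemma. If its minimum $k'$ on this line is attained at $x$, we get a $k'$-ray from $x$. Conversely, given a $k$-ray from $x$, we have $\ell_j(x)\ge k$ for large $j$, and then $\ell_j$ has infinite support.
\end{proof}

\subsection{The $0$--$1$ law}

\begin{lem}\label{01}
In both of our settings, if the walk is transient with positive probability, then it is a.s.\ transient on the event that $\T$ is infinite.
\end{lem}

\begin{proof}
Fix $n$. In the previous proof we may take the minimum over the part of the line at heights at least $n$. Thus the walk is transient if and only if, for some $x\in\T_n$, the walk on the subtree rooted at $x$ is transient. On a fixed tree, transience is therefore a tail event. On a Galton--Watson tree, the probability of recurrence is a fixed point of the offspring generating function, so it equals $1$ or the extinction probability. Since the walk on a finite tree is recurrent, the lemma follows.
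\end{proof}

\section{The matrix $P$ and the process $Z$}

In both settings, $0$ is absorbing for $Z$, the law $p(k,\cdot)$ is stochastically non-decreasing in $k$, and $\P_k\{Z_1\ge j\}\to1$ as $k\to\infty$ for every $j$. By monotonicity,
\[
\P_k\{Z_{n+n'}\ge k\}\ge\P_k\{Z_n\ge k\}\,\P_k\{Z_{n'}\ge k\}.
\]
For $n\ge1$, these probabilities are either all zero or all positive. By Fekete's lemma, $\rho_k=\lim_n\P_k\{Z_n\ge k\}^{1/n}$ exists and $\rho=\sup_k\rho_k$. The definition of $\rho$ also gives a bound with no prefactor:
\begin{equation}\label{key}
\P_k\{Z_n\ge k\}\le\rho^n\qquad(k\ge1,\ n\ge0).
\end{equation}

\begin{lem}\label{rate}
We have $\rho=\sup_k\limsup_n\P_k\{Z_n>0\}^{1/n}$. If $\rho<1$, then $\rho=\lambda$.
\end{lem}

\begin{proof}
Decomposing at the first passage below $k$ and using \eqref{key}, we get
\[
\P_k\{Z_n>0\}\le\rho^n+\sum_{i=1}^n\rho^{i-1}\P_{k-1}\{Z_{n-i}>0\}.
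\]
By induction on $k$, each $\limsup$ is at most $\rho$. It is also at least $\rho_k$, which proves the first claim.

Clearly $\lambda\le\rho$. Suppose that $\rho<1$, and fix $k$ with $\rho_k>0$. Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)^2>\rho$, then $K\ge k$ with $\P_K\{Z_1\ge k\}\ge1-\varepsilon$. For $j\in[k,K]$, let $t_n=\P_j\{Z_n\ge k\}$, so that $t_n\ge\P_k\{Z_n\ge k\}>0$.

If $\P_j\{k\le Z_n\le K\}\le\varepsilon t_n$, then $t_{n+1}\ge(1-\varepsilon)^2t_n$. By the first claim, this cannot hold for all large $n$. Hence there is $j'\in[k,K]$ with
\[
\limsup_n p^{(n)}(j,j')^{1/n}\ge\rho_k .
\]
The map $j\mapsto j'$ on the finite set $[k,K]$ has a cycle. For $j$ on this cycle, $j'$ leads back to $j$, so $\limsup_np^{(n)}(j,j)^{1/n}\ge\rho_k$. Thus $\lambda\ge\rho_k$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}

The first assertion of Theorem \ref{main} is in Lemma \ref{rate}. In the Galton--Watson setting, \eqref{defP} and the branching property give, for $f\ge0$,
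\begin{equation}\label{m21}
\E\Big[\sum_{x\in\T_n}f(\ell_k(x))\Big]=m^n\,\E_k[f(Z_n)].
\end{equation}

\subsection{Proof of recurrence}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Assume that $m\rho\le1$ and that the walk is transient with positive probability. We show that the stacks are forcing.

By Lemma \ref{ray}, there is $k$ such that the number $R$ of $k$-rays from $o$ satisfies $\P\{R\ge1\}>0$. Call $x$ \emph{open} if $\ell_k\ge k$ on the whole path from $o$ to $x$, and let $N_n$ be the number of open vertices in $\T_n$. By \eqref{key} and \eqref{m21}, $\E[N_n]\le1$. Since $R\le\liminf N_n$, Fatou's lemma gives $\E[R]\le1$.

Suppose that $\P\{N_{n_0}\ge2\}>0$ for some $n_0$, and put $\varepsilon_r=\P\{R\ge r\}$. Monotonicity and the branching property give $\varepsilon_{2r}\ge\P\{N_{n_0}\ge2\}\,\varepsilon_r^2$, so every $\varepsilon_r$ is positive. They also give
\[
\P\{R\ge r\mid\mathcal F_n\}\ge\varepsilon_r\un_{\{N_n\ge1\}},
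\]
where $\mathcal F_n$ is generated by the degrees and stacks at heights less than $n$. By L\'evy's $0$--$1$ law, $R=\infty$ a.s.\ on $\{R\ge1\}$. This contradicts $\E[R]\le1$.

Hence $N_n\le1$ a.s.\ for every $n$. Let $S$ be the set of values that $\ell_k$ takes at an open vertex with positive probability. For $j\in S$, a.s.\ at most one $i$ satisfies $F_{o,i}(j)\ge k$, so $m\,\P_j\{Z_1\ge k\}\le1$. The left side tends to $m>1$ as $j\to\infty$, so $S$ is finite.

The value at the unique open vertex of $\T_n$ is a Markov chain on $S$, killed when there is no such vertex. It survives with positive probability, so it has a closed class $S'$ without killing. Let $l=\min S'$. Almost surely, some $i$ satisfies $F_{o,i}(l)\in S'$, and so $F_{o,i}(l)\ge l$. The stacks are forcing.
\end{proof}

For Theorem \ref{general}, let $\rho<r<1/\br(\T)$. By \eqref{key}, the probability that there is a $k$-ray from $x$ is at most $r^{-|x|}\sum_{z\in\Pi}r^{|z|}$ for every separating set $\Pi$. The infimum of this bound is $0$, so the walk is recurrent by Lemma \ref{ray}.

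\subsection{Proof of transience}

We use an embedded branching process, in the spirit of \cite{LPem,Col,BS2}. Fix $k,n\ge1$ and put $a=\P_k\{Z_n\ge k\}$. Declare $o$ \emph{good}. A vertex $x\in\T_{(t+1)n}$ is good if its ancestor $z\in\T_{tn}$ is good and if the process started at $z$ with value $k$ is at least $k$ at $x$. By monotonicity, $\ell_k\ge k$ at every good vertex. By Lemmas \ref{ray} and \ref{01}, it suffices to find infinitely many good vertices with positive probability.

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $m\rho>1$, choose $k,n$ with $m^na>1$. The good vertices then form a supercritical Galton--Watson process. If the stacks are forcing with parameter $k$, every vertex where $\ell_k\ge k$ has a son where $\ell_k\ge k$, so there is a $k$-ray.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{general}]
We apply the second moment method of Lyons \cite{Lyons}. A \emph{unit flow} is a function $\varphi\ge0$ with $\varphi(o)=1$ and $\varphi(x)=\sum_i\varphi(xi)$. Choose $k,n,r$ with $a^{1/n}>r>1/\br(\T)$. By the max-flow min-cut theorem \cite[Chapter 3]{LP}, there is a unit flow with $\varphi(x)\le Cr^{|x|}$. The variable
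\[
W_s=a^{-s}\sum_{x\in\T_{sn}}\varphi(x)\un_{\{x\text{ good}\}}
\]
has mean $1$. If the last common ancestor of $x,x'\in\T_{sn}$ has height in $[tn,(t+1)n)$, both are good with probability at most $a^{2s-t-1}$. Therefore
\[
\E[W_s^2]\le\sum_{t\ge0}a^{-t-1}\sum_{z\in\T_{tn}}\varphi(z)^2\le C\sum_{t\ge0}(r^n/a)^t<\infty,
\]
and $\inf_s\P\{W_s>0\}>0$.
\end{proof}

\subsection{Monotonicity}\label{mono}

Consider a stack generated by a pile, possibly random. Let $A_n$ be the number of zeros among its first $n$ symbols, and $D_k$ the number of non-zero symbols before its $k$th zero. Then
\begin{equation}\label{AD}
\{D_k\le n-k\}=\{A_n\ge k\}.
\end{equation}
Given $D_k$, the vector $(F_{o,i}(k))_{i\le b}$ is multinomial with $D_k$ trials and equal probabilities. So if the law of the pile is changed in such a way that every $A_n$ decreases stochastically, these vectors increase stochastically. Coupling one generation at a time, we see that $L$ and $\rho$ increase, and that transience is preserved. This applies when strengths are raised, as in \cite{BS}. It also applies when two cookies are exchanged so that the stronger one comes first.

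\section{Proof of Theorem \ref{times}}

In this section the pile is deterministic. We write $F=F_{o,1}$, and $B_n$ for the number of ones among the first $n$ symbols. Then $\E[A_n]=\frac n{b+1}-\delta_n$ and $\E[B_n]=\frac n{b+1}+\frac{\delta_n}b$.

\subsection{Preliminaries}

\begin{lem}\label{tail}
If $\sup_n\delta_n/\sqrt n=\infty$, then $\rho=1$. Otherwise, for all $k\ge1$ and $t\ge0$,
\begin{equation}\label{gauss}
\P\big\{\sqrt{F(k)}\ge\sqrt k+t\big\}\le C\exp\Big(-\frac{t^2}{8(b+2)}\Big).
\end{equation}
\end{lem}

\begin{proof}
Take $k=\lceil n/(b+1)\rceil$ along a subsequence where $\delta_n/\sqrt n\to\infty$. By Chebyshev's inequality, $\P\{A_n<k\le B_n\}\to1$. On this event $F(k)\ge k$, so $\rho=1$.

Now assume that $\delta_n\le C\sqrt n$. Let $u=\sqrt k+t/2$ and $n=\lceil(b+1)u^2\rceil\le(b+2)u^2$. The event in \eqref{gauss} implies $A_n<k\le u^2-tu/2$ or $B_n\ge u^2+tu$. When $t$ exceeds a constant, each of these is a deviation from the mean by at least $tu/4$. Hoeffding's inequality gives the bound.
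\end{proof}

For a regular pile, set $y(k)=2b\sqrt{k/((b+1)^3\bar v)}$ if $\mu$ is finite, and $y(k)=\sqrt k$ if $\mu=\infty$. For $\theta>0$, let $V_\theta(k)=e^{\theta y(k)}\un_{\{k\ge1\}}$.

\begin{lem}\label{clt}
If $\mu$ is finite and $s$ is fixed, the law of $y(Z_s)-y(k)$ under $\P_k$ converges to $\mathcal N(-\mu s,s)$ as $k\to\infty$. If $\mu\in(-\infty,\infty]$, then $PV_\theta$ is finite and
\begin{equation}\label{lyap}
\lim_{k\to\infty}\frac{PV_\theta(k)}{V_\theta(k)}=\exp\Big(\frac{\theta^2}2-\theta\mu\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\mu$ be finite. The central limit theorem (or Chebyshev's inequality if $v=0$) gives $(A_n-\frac n{b+1})/\sqrt n\Rightarrow\mathcal N(c,v)$. Using \eqref{AD} with $n=\lfloor(b+1)k+t\sqrt k\rfloor$, we get
\[
(D_k-bk)/\sqrt k\Rightarrow(b+1)^{3/2}\mathcal N(-c,v).
\]
Given $D_k$, the variable $F(k)$ is binomial with parameters $D_k$ and $1/b$. This divides the limit by $b$ and adds an independent $\mathcal N(0,1-1/b)$ term. Hence
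\[
(F(k)-k)/\sqrt k\Rightarrow b^{-1}(b+1)^{3/2}\mathcal N(-c,\bar v),
\]
that is, $y(F(k))-y(k)\Rightarrow\mathcal N(-\mu,1)$. The Markov property gives the claim for every $s$.

If $\mu=\infty$, take $n=(b+1)k$. With probability tending to $1$, we have $A_n\ge k$ and $F(k)\le B_n\le k+\delta_n/(2b)$. So $y(F(k))-y(k)\to-\infty$ in probability. In both cases, \eqref{gauss} provides the uniform integrability needed for \eqref{lyap}.
\end{proof}

When $\mu>0$, the limit in \eqref{lyap} equals $\rho_\infty$ for $\theta=\mu$, or for any $\theta$ if $\mu=\infty$. With this choice of $V=V_\theta$, for each $r>\rho_\infty$ there is $K\ge1$ such that
\begin{equation}\label{drift}
PV(k)\le rV(k)\qquad(k>K).
\end{equation}

\begin{lem}\label{Rrec}
If the pile is regular and $\rho>\rho_\infty$, then $\sum_n\rho^{-n}p^{(n)}(j,j)=\infty$ for some $j\ge1$.
\end{lem}

\begin{proof}
Take $r\in(\rho_\infty,\rho)$ in \eqref{drift}, and let $\tau=\inf\{n\ge1:1\le Z_n\le K\}$. Then $\E_k[V(Z_n);\tau\ge n]\le r^{n-1}PV(k)$ for $n\ge1$. So the functions
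\[
g_t(k)=\sum_{n\ge1}t^n\P_k\{Z_n>0,\ \tau\ge n\},\qquad
H_t(k,j)=\E_k[t^\tau;\tau<\infty,\ Z_\tau=j]
\]
are finite and continuous in $t\in(0,1/r)$. Write $H_t$ for the matrix $(H_t(i,j))_{1\le i,j\le K}$. For $1\le j\le K$, we have $\sum_nt^np^{(n)}(j,j)=\sum_sH_t^s(j,j)$.

If all these sums were finite at $t=1/\rho$, the matrix $H_{1/\rho}$ would have spectral radius less than $1$. By continuity, so would $H_t$ for some $t>1/\rho$. Then, for every $k$,
\[
\sum_{n\ge1}t^n\P_k\{Z_n>0\}=g_t(k)+\sum_{1\le i,j\le K}H_t(k,i)\,(I-H_t)^{-1}(i,j)\,g_t(j)<\infty .
\]
This contradicts Lemma \ref{rate}.
\end{proof}

\subsection{Proof of positive and null recurrence}

The $k$th return time to the root is at most $\sigma_k$. Conversely, for $n$ large, the first $n$ symbols at the root contain $k$ ones with positive probability. On this event, the $n$th return time dominates an independent copy of $\sigma_k$. So, by \eqref{sigma} and \eqref{m21}, positive recurrence is equivalent to
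\begin{equation}\label{pos}
\sum_nb^n\E_k[Z_n]<\infty\quad\text{for all }k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{times}]
(a) Since $\rho<1$, the bound \eqref{gauss} holds. So the positive parts of the increments of $\sqrt{Z_n}$ are bounded in every $L^s$. Minkowski's inequality gives $\|Z_n\|_s\le C_{k,s}n^2$ under $\P_k$, and H\"older's inequality gives
\[
\E_k[Z_n]\le C_{k,s}\,n^2\,\P_k\{Z_n>0\}^{1-1/s}.
\]
Choose $s$ with $b\rho^{1-1/s}<1$. Lemma \ref{rate} then yields \eqref{pos}.

(b) If $\mu=-\infty$, then $\rho=1$ by Lemma \ref{tail}. If $\mu$ is finite, \eqref{key} and Lemma \ref{clt} give $\rho^s\ge\P\{\mathcal N(-\mu s,s)\ge0\}$, and we let $s\to\infty$. If $\mu=\infty$, then $\rho_\infty=0$. So $\rho\ge\rho_\infty$ in all cases.

For the second claim we may assume $\mu>0$. Take $r>\rho_\infty$ and $K$ as in \eqref{drift}. Multiply the first $K$ strengths by $\varepsilon\in(0,1)$, and call the new matrix $\tilde P$. By monotonicity, \eqref{drift} holds for $\tilde P$. For $1\le k\le K$ we have $1-\tilde p(k,0)\le K\varepsilon$, so $\tilde PV(k)\le(K\varepsilon\,P(V^2)(k))^{1/2}$. For small $\varepsilon$, we get $\tilde PV\le rV$ everywhere. The new value of $\rho$ is therefore at most $r$.

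(c) Lemma \ref{Rrec} gives $\lambda\ge\rho$. When $\rho=1/b$, it also shows that \eqref{pos} fails, while the walk is recurrent by Theorem \ref{main}.

(d) For $a>0$, let $p_j^a=\max(0,\frac b{b+1}-\frac a{\sqrt j})$. This pile is regular, with $c=2a$ and $\bar v=2b^2/(b+1)^3$. Thus $y$ does not depend on $a$, and
\begin{equation}\label{rhoa}
\rho_\infty=b^{-(a/a_b)^2}.
\end{equation}
Let $V=V_\theta$ with $\theta=\sqrt{2\log b}$, which is the value of $\mu$ for $a=a_b$. Let $P_i$ be the matrix of the pile with $a=a_b+1/i$. For this pile, the limit in \eqref{lyap} is less than $1/b$. Since $k=o(V(k))$, there are integers $1\le K_1<K_2<\cdots$ such that
\[
bP_iV(k)\le V(k)-k\qquad(k\ge K_i).
\]

Let $i(j)=\min\{i\ge1:j\le2^{K_{i+1}}\}$. Set $p_j=0$ if $j\le K_1$ or if $j$ is a power of $2$, and set $p_j=p_j^{a_b+1/i(j)}$ otherwise. Since $i(j)\to\infty$, this pile is regular with $\rho_\infty=1/b$.

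Its $k$th zero occurs among the first $2^k$ symbols. If $K_i\le k\le K_{i+1}$, its first $2^k$ strengths satisfy $p_j\le p_j^{a_b+1/i}$, so $PV(k)\le P_iV(k)$. If $k\le K_1$, then $PV(k)=0$. Hence $bPV(k)\le V(k)-k/K_1$ for all $k$. Iterating, we get $\sum_nb^n\E_k[Z_n]\le K_1V(k)$. So the walk is positive recurrent and $\rho\le1/b$. By (b), $\rho=1/b$.
\end{proof}

Corollary \ref{volkov} follows from \eqref{rhoa}, Theorem \ref{main}, parts (a) and (b) of Theorem \ref{times}, and the monotonicity of Section \ref{mono}.

\section{Proof of Theorem \ref{crit}}

We work under the assumptions of the theorem, so $\mu>0$ and $p(k,j)>0$ for all $k\ge1$, $j\ge0$. In particular $\rho>0$. Every state $j\ge1$ is transient for $Z$, so Lemma \ref{Rrec} rules out $\rho=1$.

Write $\ell=\ell_1$, and say that $\ell$ \emph{survives} if its support is infinite. If the walk is transient, the process started from some son of $o$ with some value $j$ survives with positive probability. Since $p(1,j)>0$, Lemmas \ref{ray} and \ref{01} show that the walk is transient if and only if $\ell$ survives with positive probability.

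When $\mu<\infty$, we have $\log\rho=-(1-w^2)\mu^2/2$. So the limit in \eqref{lyap} is less than $\rho$ exactly when $\theta$ belongs to $J=(\mu(1-w),\mu(1+w))$. When $\mu=\infty$, the same holds with $J=(0,\infty)$.

\begin{lem}\label{harm}
There is a non-decreasing function $h$ with $h(0)=0$, $h(1)=1$ and $Ph\le\rho h$. If $w>0$ and $\theta\in J$, we can also require that $h\le CV_\theta$ and $Ph=\rho h$.
\end{lem}

\begin{proof}
For $0<t<1/\rho$, the function $G_t(j)=\sum_{n\ge0}t^n\P_j\{Z_n>0\}$ is finite and non-decreasing, and $tPG_t\le G_t$. In particular $G_t(j)/G_t(1)\le1/(tp(1,j))$. By Fatou's lemma, a subsequential pointwise limit $h$ of $G_t/G_t(1)$ as $t\uparrow1/\rho$ has the first properties.

If $\theta\in J$, choose $K\ge1$ with $PV_\theta\le\rho V_\theta$ on $(K,\infty)$, and replace $h$ by $\min(h,h(K)V_\theta)$. This does not change $h$ on $[0,K]$, and it preserves the first properties. The function $f=h-\rho^{-1}Ph$ is non-negative and satisfies $\sum_n\rho^{-n}P^nf\le h$. Lemma \ref{Rrec} and irreducibility force $f=0$.
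\end{proof}

\subsection{Proof of transience}

\begin{lem}\label{Lp}
Let $\nu\in(1,2]$ satisfy $\nu(1-w)<1+w$. If $\T$ carries a unit flow $\varphi$ with $\sum_x\varphi(x)^\nu\rho^{-(\nu-1)|x|}<\infty$, the walk is transient.
\end{lem}

\begin{proof}
Choose $\theta$ such that $\theta$ and $\nu\theta$ lie in $J$, and take the corresponding $h$. For some $r<\rho$, we have $PV_{\nu\theta}\le rV_{\nu\theta}+C\un_{[1,\infty)}$. Since $\P_1\{Z_n>0\}\le\rho^n$ by \eqref{key}, iteration gives
\[
\E_1[h(Z_n)^\nu]\le C\,\E_1[V_{\nu\theta}(Z_n)]\le C\rho^n .
\]
Let $W_n=\rho^{-n}\sum_{x\in\T_n}\varphi(x)h(\ell(x))$. Then $W_n=1+\sum_{|x|<n}\Delta_x$, where
\[
\Delta_x=\rho^{-|x|-1}\sum_i\varphi(xi)h(\ell(xi))-\rho^{-|x|}\varphi(x)h(\ell(x)).
\]
When the stacks are revealed in breadth-first order, the $\Delta_x$ are martingale differences. By Minkowski's inequality, $\E|\Delta_x|^\nu\le C\varphi(x)^\nu\rho^{-(\nu-1)|x|}$. As $1<\nu\le2$, Burkholder's inequality gives $\E|W_n-1|^\nu\le C\sum_x\E|\Delta_x|^\nu$. So $W_n$ is bounded in $L^\nu$, and its limit has mean $1$. Hence $\ell$ survives with positive probability.
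\end{proof}

In case (a), take $\nu=2$. If the $\rho$-biased walk is transient, its unit current flow has finite energy $\sum_x\varphi(x)^2\rho^{-|x|}$ \cite[Chapter 2]{LP}, and the lemma applies.

In case (b), take $\varphi(x)=1/\sharp\T_{|x|}$. The series is comparable to $\sum_nn^{-\beta(\nu-1)}$, and $\nu-1$ can be arbitrarily close to $2w/(1-w)\le1$. This gives transience for $\beta>(1-w)/(2w)$.

\subsection{Proof of recurrence when $w>1/3$}

We use a theorem of Lyons \cite{Lyons}: for Bernoulli bond percolation on $\T$ with parameter $\rho\in(0,1)$, the cluster of $o$ is infinite with positive probability if and only if the $\rho$-biased walk is transient. It therefore suffices to bound the survival probability of $\ell$ by a multiple of the percolation probability.

Take $h$ as in the second part of Lemma \ref{harm}, and write $F_i=F_{o,i}$ for the $b$-ary tree. We claim that, for some $\eta\in(0,1]$,
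\begin{equation}\label{sibling}
\E[h(F_2(j));F_1(j)\ge1]\ge\eta\rho h(j)\qquad(j\ge1).
\end{equation}
The left side is positive for each $j$. It differs from $\rho h(j)\ge\rho$ by at most $\E[h(D_j)(1-1/b)^{D_j}]$. This tends to $0$ by bounded convergence, because $h(n)\le Ce^{C\sqrt n}$ and $D_j\to\infty$. The claim follows.

Fix $n$. For $|x|\le n$, let $u(x,j)$ be the probability that the process started at $x$ with value $j\ge1$ is positive somewhere in $\T_n$. Let $\pi(x)$ be the probability that $x$ is connected to one of its descendants in $\T_n$ in the percolation. With $\Lambda=b/\eta$, we prove by backward induction that
\begin{equation}\label{super}
u(x,j)\le\Lambda\,\pi(x)h(j).
\end{equation}

This is clear if $\Lambda\pi(x)\ge1$, in particular on $\T_n$, and also if $x$ is a leaf. Otherwise, order the sons so that $\pi_i=\pi(xi)$ is largest for $i=1$. We have $\Lambda\rho\pi_1\le\Lambda\pi(x)<1$. Put $U_i=\min(1,\Lambda\pi_ih(F_i(j)))$, so that $U_1\ge\Lambda\rho\pi_1\un_{\{F_1(j)\ge1\}}$. The induction hypothesis and \eqref{sibling} give
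\begin{align*}
u(x,j)&\le\E\Big[1-\prod_i(1-U_i)\Big]\le\E\Big[U_1+(1-U_1)\sum_{i\ge2}U_i\Big]\\
&\le\Lambda h(j)\Big(\rho\sum_i\pi_i-\eta\Lambda\rho^2\pi_1\sum_{i\ge2}\pi_i\Big)\\
&\le\Lambda h(j)\Big(\rho\sum_i\pi_i-\rho^2\sum_{i<i'}\pi_i\pi_{i'}\Big).
\end{align*}
The last bracket is at most $1-\prod_i(1-\rho\pi_i)=\pi(x)$, which proves \eqref{super}. Taking $x=o$, $j=1$ and $n\to\infty$ completes the proof of (a). \qed

\subsection{Proof of recurrence when $w\le1/3$}

Here $\mu<\infty$. Take $h$ as in the first part of Lemma \ref{harm}. We use a first moment bound, stopping each line of descent when $h(\ell)$ becomes large.

Choose $z\in(w,1)$ with $\beta<(1-z)/(2z)$. For an integer $s\ge1$, set
\[
\Delta=z\mu s,\qquad\alpha=e^{-s\mu^2z(1+z)},\qquad\gamma=e^{s\mu^2z(1-z)}.
\]
Then $\alpha\gamma<1$ and $(\alpha\gamma)^{-\beta}<\gamma$. We have $-\log\rho>(1-z^2)\mu^2/2$, and
\[
\P\{\mathcal N(-\mu s,s)\ge\pm\Delta\}=\exp\big(-s\mu^2(1\pm z)^2/2+o(s)\big).
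\]
By Lemma \ref{clt}, we can therefore fix $s$, and then $K\ge1$, such that for all $j\ge K$,
\begin{equation}\label{updown}
\rho^{-s}\P_j\{y(Z_s)\ge y(j)+\Delta\}\ge\alpha,\qquad
\rho^{-s}\P_j\{y(Z_s)\ge y(j)-\Delta\}\ge\gamma .
\end{equation}
If $j\ge K$ and $y(j')\ge y(j)+\Delta$, the second inequality at $j'$ gives
\begin{equation}\label{growth}
h(j')\ge\rho^{-s}\E_{j'}[h(Z_s)]\ge\gamma h(j).
\end{equation}

Let $\hat\P$ be the law of the chain on $\{1,2,\dots\}$, started from $1$, with sub-stochastic matrix $p(i,j)h(j)/(\rho h(i))$. By \eqref{updown} and \eqref{growth}, from any $j\ge K$ this chain has probability at least $\alpha\gamma$ to be, $s$ steps later, at a state $j'\ge j$ with $h(j')\ge\gamma h(j)$. From any $j<K$, it reaches $[K,\infty)$ in one step with probability at least some $\eta\in(0,1]$.

For an integer $r\ge1$, let $\tau=\inf\{n:h(Z_n)\ge\gamma^r\}$. From any state, the chain hits $\{h\ge\gamma^r\}$ within $rs+1$ steps with probability at least $\eta(\alpha\gamma)^r$. Hence
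\[
\hat\P\{\tau>N,\text{ alive at time }N\}\le\varepsilon_{r,N}:=\exp\Big(-\eta(\alpha\gamma)^r\Big\lfloor\frac N{rs+1}\Big\rfloor\Big).
\]
On a line of descent where $\ell$ stays positive, either $h(\ell)$ reaches $\gamma^r$ by height $N$ or it does not. Since $\sharp\T_n\le CN^\beta\rho^{-n}$ for $n\le N$, we obtain
\begin{align*}
\P\{\ell\text{ survives}\}&\le\sum_{n\le N}\sharp\T_n\,\P_1\{\tau=n\}+\sharp\T_N\,\P_1\{\tau>N,\ Z_N>0\}\\
&\le CN^\beta\big(\gamma^{-r}+\varepsilon_{r,N}\big).
\end{align*}
Choose $\Gamma>1/(\alpha\gamma)$ with $\Gamma^\beta<\gamma$, and take $N=\lceil\Gamma^r\rceil$. The right side tends to $0$ as $r\to\infty$, so the walk is recurrent. \qed

\section{Computation of $\rho$ for the digging walk}

\begin{proof}[Proof of Proposition \ref{dig}]
For $g\in(0,1]$, let $f_g(k)$ be the probability of at least $M+1$ successes in $k$ independent trials with success probability $g$.

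Condition on $\kappa$, and keep each symbol $1$ of the stack with probability $g$. For $k>M$, the number kept before the $k$th zero is distributed as the number of successes before the $(k-M)$th failure, in trials with success probability $g'=\kappa g/(1+\kappa g)$. This number is at least $M+1$ exactly when the first $k$ trials contain at least $M+1$ successes. Hence
\[
\E[f_g(F_{o,1}(k))\mid\kappa]=f_{g'}(k).
\]
For $k\le M$, both sides vanish.

Let $S$ be a random walk started from $0$ with steps distributed as $\log\kappa$. Iterating from $g=1$, we find
\[
\P_k\{Z_n>M\}=\E[f_{\psi_n}(k)],\qquad\psi_n=\Big(\sum_{i=0}^ne^{-S_i}\Big)^{-1}.
\]
For $k>M$, we have $g^{M+1}\le f_g(k)\le\binom k{M+1}g^{M+1}$. Moreover $\{Z_{n+1}>0\}\subset\{Z_n>M\}\subset\{Z_n>0\}$, and $\psi_n$ is within a factor $n+1$ of $\exp(\min_{i\le n}S_i)$. By Lemma \ref{rate},
\[
\rho=\limsup_n\E\big[e^{(M+1)\min_{i\le n}S_i}\big]^{1/n}.
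\]

We always have $\min_{i\le n}S_i\le\min(0,S_n)$. Equality holds for at least one of the $n$ cyclic shifts of the steps, namely one that starts at a minimum of $S$. So we may replace $\min_{i\le n}S_i$ by $\min(0,S_n)$ at the cost of a factor $n$. Let $I$ be the Cram\'er rate function of $\log\kappa$, and note that $(M+1)\min(0,x)=\min_{0\le t\le M+1}tx$. Varadhan's lemma and the minimax theorem give
\[
\log\rho=\sup_x\min_{0\le t\le M+1}\big(tx-I(x)\big)=\min_{0\le t\le M+1}\log\E[\kappa^t].\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} O.~Angel and A.~E.~Holroyd. Rotor walks on general trees. \emph{SIAM J. Discrete Math.} 25, 2011.
\bibitem{BS} A.-L.~Basdevant and A.~Singh. Recurrence and transience of a multi-excited random walk on a regular tree. \emph{Electron. J. Probab.} 14, 2009. arXiv:0803.3284.
\bibitem{BS2} A.-L.~Basdevant and A.~Singh. Continuous-time vertex reinforced jump processes on Galton--Watson trees. \emph{Ann. Appl. Probab.} 22, 2012.
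\bibitem{BW} I.~Benjamini and D.~B.~Wilson. Excited random walk. \emph{Electron. Comm. Probab.} 8, 2003.
\bibitem{Col} A.~Collevecchio. On the transience of processes defined on Galton--Watson trees. \emph{Ann. Probab.} 34, 2006.
\bibitem{CHK} A.~Collevecchio, C.~B.~Huynh and D.~Kious. The branching-ruin number as critical parameter of random processes on trees. \emph{Electron. J. Probab.} 24, 2019.
\bibitem{HMS} W.~Huss, S.~M\"uller and E.~Sava-Huss. Rotor-routing on Galton--Watson trees. arXiv:1412.5330.
\bibitem{Huynh} C.~B.~Huynh. Phase transition for the once-excited random walk on general trees. arXiv:1812.02331.
\bibitem{KOS} G.~Kozma, T.~Orenshtein and I.~Shinkar. Excited random walk with periodic cookies. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52, 2016.
\bibitem{LN} D.-B.~Le and T.-M.~Nguyen. Once-excited random walks on general trees. arXiv:2602.16934.
\bibitem{Lyons} R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.} 20, 1992.
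\bibitem{LPem} R.~Lyons and R.~Pemantle. Random walk in a random environment and first-passage percolation on trees. \emph{Ann. Probab.} 20, 1992.
\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{MN} J.~Mills and T.-M.~Nguyen. Multi-excited random walks on general trees. arXiv:2610.40084.
\bibitem{MO} S.~M\"uller and T.~Orenshtein. Infinite excursions of rotor walks on regular trees. arXiv:1511.05896.
\bibitem{Pem} R.~Pemantle. Critical random walk in random environment on trees of exponential growth. arXiv:math/0404049.
\bibitem{Tour} J.~Tourniaire. A branching particle system as a model of semipushed fronts. arXiv:2111.00096.
\bibitem{Volkov} S.~Volkov. Excited random walk on trees. \emph{Electron. J. Probab.} 8, 2003.
\bibitem{Zerner} M.~P.~W.~Zerner. Multi-excited random walks on integers. \emph{Probab. Theory Related Fields} 133, 2005.
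\end{thebibliography}
\end{document}
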